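\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GM}{\mathcal{GM}}
\newcommand{\AC}{\mathcal{AC}_4}
\newcommand{\AF}{\mathcal{AF}_4}
\newcommand{\SL}{\mathcal{SL}_4}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Extremal functions for quaternary matroids]{The extremal functions for some classes of quaternary matroids, in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}

\begin{abstract}
We prove Archer's conjecture in full: a simple golden-mean matroid of rank $r\neq3$ has at most $\binom{r+3}{2}-5$ elements, and for $r\geq4$ exactly three matroids attain this bound. We also determine, in every rank, the extremal functions of three related classes of quaternary matroids. Grace obtained these functions for sufficiently large rank, subject to a hypothesis from matroid structure theory. Our proof uses neither that theory nor a computer search.
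\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We study four classes of \emph{quaternary}, that is, $\GF(4)$-representable, matroids. The class $\GM$ of \emph{golden-mean matroids} consists of those that are also representable over $\GF(5)$; see \cite{pvz10} for the equivalent definition by subdeterminants. A quaternary matroid belongs to $\AC$ if it has a representation in every characteristic, to $\SL$ if it has one over every sufficiently large field, and to $\AF$ if it has one over every field with at least four elements. We have $\AF\subseteq\SL\subseteq\AC$ and $\GM\subseteq\AC$. The \emph{extremal function} $h_{\mathcal{C}}(r)$ of a class $\mathcal{C}$ records the largest size of a simple member of rank at most $r$, and the simple rank-$r$ members of that size are the \emph{extremal matroids}.

Archer \cite{a05} showed that $h_{\GM}(3)=11$, with the Betsy Ross matroid $B_{11}$ as the only extremal matroid. He conjectured that $h_{\GM}(r)=\binom{r+3}{2}-5$ for every other $r$, and that the extremal matroids form three families. These are now denoted by $T_r^2$, $G_r$, and $HP_r$, and are defined in Section \ref{sec:directions}. Welsh \cite{w14} confirmed the conjecture for several subclasses, including the matroids with a spanning clique. Grace \cite{g21} proved that all four classes have extremal function $\binom{r+3}{2}-5$ for sufficiently large $r$, assuming a hypothesis based on the structure theory of Geelen, Gerards, and Whittle. Without that hypothesis, the work of Geelen, Nelson, and Walsh \cite{gnw} gives the estimate $\binom r2+O(r)$.

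We remove both the hypothesis and the restriction on the rank.

\begin{theorem}
\label{thm:function}
For every positive integer $r$,
\[h_{\SL}(r)=h_{\AF}(r)=\binom{r+3}{2}-5,\qquad
h_{\GM}(r)=h_{\AC}(r)=\begin{cases}\binom{r+3}{2}-5&\text{if }r\neq3,\\ 11&\text{if }r=3.\end{cases}\]
\end{theorem}

\begin{theorem}
\label{thm:matroids}
For every $r\geq4$, the extremal matroids of $\GM$ and of $\AC$ are $T_r^2$, $G_r$, and $HP_r$, and those of $\SL$ and of $\AF$ are $T_r^2$ and $G_r$. The only extremal matroid of rank $3$ in $\GM$ or $\AC$ is $B_{11}$.
\end{theorem}

In particular, Archer's conjecture is true. The upper bounds need only three fields. Let $\M$ be the class of quaternary matroids that are representable over $\mathbb{C}$ and over some field of characteristic $3$. This class is minor-closed and contains $\AC$.

\begin{theorem}
\label{thm:main}
Let $M$ be a simple member of $\M$ of rank $r\geq4$. Then $|E(M)|\leq\binom{r+3}{2}-5$, and equality holds only if $M$ is isomorphic to $T_r^2$, $G_r$, or $HP_r$.
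\end{theorem}

As in the work of Oxley, Vertigan, and Whittle \cite{ovw98} and of Semple \cite{s99}, we argue by induction on the rank and study the long lines through an element. To find an element whose contraction loses few points, we combine two inequalities from the theory of hyperplane arrangements. One is due to Abe \cite{abe}. The other is a form of the Miyaoka--Yau inequality of de Borbon and Panov \cite{dbp}. Kroeker and Lund \cite{kl} have recently used bounds on point degrees in a similar induction, for complex-representable matroids with no long line minor.

Section \ref{sec:prelim} contains notation and the two inequalities. In Section \ref{sec:planes}, we find all rank-$3$ members of $\M$ with at least ten elements. Section \ref{sec:directions} describes the extremal matroids, and Section \ref{sec:degree} produces an element of small degree. Sections \ref{sec:betsy} and \ref{sec:four} deal with rank $4$. The induction is completed in Section \ref{sec:extremal}, and Section \ref{sec:summary} contains some closing remarks.

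\section{Preliminaries}
\label{sec:prelim}

We follow Oxley \cite{o11}, except that all matroids are simple and $M/e$ denotes the simplification of the contraction. We write $|M|$ for $|E(M)|$. Put
\[f(r)=\binom{r+3}{2}-5,\qquad\text{so that}\qquad f(r)-f(r-1)=r+2.\]

For $M\in\M$, we fix a representation over $\GF(4)=\{0,1,\alpha,\alpha^2\}$ and one over a field $K$ of characteristic $3$. Minors inherit both. Unless $K$ is mentioned, geometric language refers to $\GF(4)$. If $z$ is an element off a hyperplane $H$, we identify $M/z$ with the projection of $M$ from $z$ into the span of $H$. No member of $\M$ has the Fano matroid $F_7$ as a minor.

A \emph{$k$-line} is a line with exactly $k$ elements, and it is \emph{long} if $k\geq3$. A \emph{plane} is a matroid or flat of rank $3$. It is \emph{blocking} if it meets every line of $\PG(2,4)$. Since a line of $\PG(3,4)$ lies in five planes, the following holds.
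\begin{itemize}
\item[(P)] Let $\lambda$ be a line in a plane $H$ of $\PG(3,4)$. Among any five points off $H$, there are two that span a line meeting $\lambda$.
\end{itemize}

The \emph{degree} of an element $e$ is $d_M(e)=d(e)=\sum_{L\ni e}(|L|-2)$, where the sum is over lines. Thus $|M|=|M/e|+d(e)+1$.

The next lemma follows from \cite{dbp} when no flat is too dense. To cover the general case, we use radial isotropic position, in the manner of \cite{dsw}. Suppose that $n$ nonzero vectors in $\mathbb{C}^r$ are such that every proper nonzero subspace $W$ contains fewer than $n\dim W/r$ of them. Then, for some Hermitian inner product, the orthogonal projections onto these vectors sum to $(n/r)I$. Over $\mathbb{R}$ this is a theorem of Barthe \cite{b98}. Over $\mathbb{C}$ it is the Kempf--Ness theorem \cite{kn} applied to a stable configuration of points \cite[Theorem 11.2]{d03}.

\begin{lemma}
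\label{lem:average}
A $\mathbb{C}$-representable matroid of rank $r\geq1$ with $n$ elements has an element of degree at most $2n/r-2$.
\end{lemma}

\begin{proof}
Among the proper flats $F$ that minimize $(n-|F|)/(r-r(F))$, choose a maximal one. Put $n'=n-|F|$ and $r'=r-r(F)$, so $n'/r'\leq n/r$. By the choice of $F$, the images modulo $F$ of the elements outside $F$ satisfy the hypothesis above. Let $\pi_e$ be the resulting projections, so that $\sum_{e,e'}\tr(\pi_e\pi_{e'})=n'^2/r'$.

Let $L$ be a line not contained in $F$, and consider the sum of $\tr(\pi_e\pi_{e'})$ over distinct $e,e'\in L-F$. If $L$ avoids $F$, then $\sum_{e\in L}\pi_e$ has rank at most $2$, so the sum is at least $|L|^2/2-|L|$. Otherwise the projections coincide, and the sum is $(|L|-1)(|L|-2)$. In both cases it is at least $|L-F|(|L|-2)/2$. Therefore $n'^2/r'\geq n'+\frac12\sum_{e\notin F}d(e)$.
\end{proof}

Let $t_k$ be the number of $k$-lines of $M$, and put $\tau(M)=\sum_L\binom{|L|-1}{2}$. For quaternary $M$,
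\begin{equation}
\label{eq:tau}
3\tau(M)=\sum_e d(e)+t_4+3t_5\qquad\text{and}\qquad\tau(M)-\tau(M\backslash z)=d(z).
\end{equation}
Suppose that $P$ is a plane with $n$ elements that misses exactly $t_0$ lines of $\PG(2,4)$. Counting incidences gives
\begin{equation}
\label{eq:plane}
\tau(P)=\binom n2-5n+21-t_0.
\end{equation}
For $e\in P$, put $k=|P/e|$ and $d=d_P(e)$, and define the \emph{defect}
\begin{equation}
\label{eq:defect}
\df(P,e)=\binom{k-1}{2}+\binom{d+1}{2}-\tau(P)=t_0+(5-k)(d-3).
\end{equation}
This is the value at $k-1$ of the reduced characteristic polynomial of $P$. Abe \cite[Theorem 1.1]{abe} proved that this value is nonnegative for every plane representable over a field. In general, let $\df(M,e)$ be the sum of $\df(P,e)$ over the planes $P$ of $M$ that contain $e$. Every line avoiding $e$, and every pair of lines through $e$, lies in exactly one such plane. Hence
\begin{equation}
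\label{eq:abe}
\tau(M)=\tau(M/e)+\binom{d(e)+1}{2}-\df(M,e),\qquad\text{where }\df(M,e)\geq0.
\end{equation}

\section{Matroids of Rank Three}
\label{sec:planes}

Let $MK$ be the M\"obius--Kantor matroid $\AG(2,3)\backslash e$. It consists of two disjoint $3$-lines and two further points, from which these lines are matched by bijections that differ everywhere. Recall that every representation of $MK$ extends to one of $\AG(2,3)$, and that in characteristic $3$ this is the usual representation in $\PG(2,3)$.

\begin{lemma}
\label{lem:MK}
A plane in $\M$ with an $MK$-restriction is a restriction of $\AG(2,3)$.
\end{lemma}

\begin{proof}
Each of the twelve points of $\PG(2,4)$ outside $\AG(2,3)$ lies on exactly two lines of some parallel class. Over $K$, the three lines of a parallel class are concurrent. All of these lines are spanned by elements of $MK$, so no such point is an element.
\end{proof}

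We use the classical description of a \emph{hyperoval} $O$, a set of six points of $\PG(2,4)$ with no three collinear; see \cite{cvl}. Every line is either a \emph{secant}, meeting $O$ twice, or \emph{external}. The fifteen points off $O$ will be called \emph{centers}. Each center lies on three secants, and in this way the centers correspond to the partitions of $O$ into pairs. Each center also lies on two of the six external lines, so the centers are the edges of a graph $K_6$ whose vertices are the external lines. The three centers on a secant form a perfect matching. Two disjoint triangles of $K_6$ correspond to the even and the odd bijections between two complementary triples of $O$.

Suppose that $O$ is a restriction of a plane in $\M$. A center is \emph{concurrent} if its three secants are also concurrent over $K$. Every center that is an element is concurrent.

\begin{lemma}
\label{lem:oval}
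\leavevmode
\begin{itemize}
\item[(i)] The concurrent centers form a disjoint union of complete subgraphs of $K_6$, one of which is a single vertex.
\item[(ii)] No external line contains three elements.
\end{itemize}
\end{lemma}

\begin{proof}
Work over $K$. Take one triple of $O$ as the coordinate points and the other as the rows of a matrix $(m_{ij})$. By Ceva's theorem, a bijection $\sigma$ between the triples is concurrent if and only if $\prod_i m_{i,\sigma'(i)}$ has the same value for the two other bijections $\sigma'$ with the parity of $\sigma$. So if two edges of a triangle are concurrent, then so is the third. If all six bijections were concurrent, then the determinant would be a multiple of $3$, and so zero. If three centers on a secant were concurrent, then a quadrangle would have collinear diagonal points, which requires characteristic $2$. Thus the components contain no perfect matching and are not two triangles. This proves (i).

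Three centers on an external line correspond to the $1$-factorization of a triangular prism on $O$. If they are elements, send their line to infinity over $K$. The two triangles of the prism then have parallel sides, so the three rungs are concurrent or parallel. But each rung passes through a vertex of the first triangle and is parallel to the opposite side. This again requires characteristic $2$.
\end{proof}

An external line with no concurrent center will be called \emph{forbidden}. This notion depends only on the representations of $O$.

A \emph{parallelogram} in an affine space over $\GF(4)$ is a set of four non-collinear points with sum zero. Together with its three directions, it forms a Fano matroid. Consider the following five-point subsets of $\AG(2,4)$:
\begin{gather*}
A_T=\{00,10,\alpha0,\alpha^20,01\},\qquad A_G=\{00,10,\alpha0,01,0\alpha\},\\
A_{HP}=\{00,10,01,1\alpha,\alpha1\}.
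\end{gather*}
Up to collineation, these are the only configurations formed by a $4$-line and a point, by two $3$-lines with a common point, and by five points with no three collinear. Adding the line at infinity gives the planes $T_3^2$, $G_3$, and $HP_3$. We label $G_3$ so that its long lines are
\[e_1e_2e_3cc',\quad e_1oaa',\quad e_2obb',\quad e_3ab,\quad e_3a'b',\quad cab',\quad c'a'b.\]
Let $S_{10}$ be the set of intersection points of five lines in general position. For a subgraph $Z$ of $K_6$, let $O_Z$ be a hyperoval together with the centers in $Z$. We write $P_5$ for the path with four edges.

\begin{lemma}
\label{lem:planes}
A plane in $\M$ with at least ten elements is one of $T_3^2$, $G_3$, $HP_3$, $S_{10}$, $O_{P_5}$, $O_{C_4}$, $O_{K_3+K_2}$, and $O_{C_5}$. Only the last has eleven elements, and it is $B_{11}$. Only the first three are blocking, and only they have a $5$-line.
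\end{lemma}

\begin{proof}
Let $P$ be such a plane. Suppose first that $P$ has a $5$-line. Put it at infinity, and let $A$ be the set of remaining elements. Then $A$ has no parallelogram. If no three points of $A$ are collinear, then $|A|=5$ by Lemma \ref{lem:oval}(ii).

Otherwise, let $B\subseteq A$ be a collinear triple, and let $p,q\in A$ be off its line. The line $pq$ is not parallel to $B$, as there is no parallelogram. It does not contain the fourth affine point of the line of $B$, since otherwise $B$, $p$, $q$, and the three directions from $p$ to $B$ form $MK$. So $pq$ meets $B$. It follows that if $A$ contains a $4$-line, then it has only one further point. If it does not, then three points of $A-B$ would form an $M(K_4)$ with $B$. This extends to a Fano subplane, which meets every line, so its seventh point would be at infinity and hence in $P$. Therefore $|A|=5$, and $P$ is $T_3^2$, $G_3$, or $HP_3$.

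Now suppose that $P$ has no $5$-line. The Hermitian $3\times3$ matrices form a space of dimension $9$ over $\GF(2)$. So any ten elements contain a nonempty set $Y$ with $\sum_{v\in Y}v\bar v^{T}=0$. Every line then misses an even number of points of $Y$. If $|Y|$ is odd, every line meets $Y$ in one or three points. Then $Y$ is $F_7$ or $\AG(2,3)$, which is impossible by Lemma \ref{lem:MK}. So every line meets $Y$ evenly, and each point of $Y$ is on $(|Y|-6)/2$ of its $4$-lines. If $|Y|=6$, then $Y$ is a hyperoval, and if $|Y|=10$, then $Y$ is $S_{10}$.

If $|Y|=8$, then $Y$ consists of two $4$-lines, whose intersection point $t$ is not in $P$. Take $z,z'\in P-Y$. If $zz'$ misses $t$, then $z$, $z'$, and the six points of $Y$ off $zz'$ form $MK$, contrary to Lemma \ref{lem:MK}. So $t$ is on $zz'$. Then some Fano subplane contains $t,z,z'$ and a pair from each $4$-line. The points $z,z'$, the first pair, and the complement of the second pair in its $4$-line form a hyperoval.

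Two sets such as $Y$ cannot differ in just two points. Hence $P=S_{10}$ or $P=O_Z$ for some $Z$. By Lemma \ref{lem:oval}, the graph $Z$ has at most five vertices and maximum degree at most $2$. This gives the listed cases. Since $B_{11}\in\M$, it is $O_{C_5}$. Finally, $O_Z$ misses a forbidden line, and $S_{10}$ has $t_0=1$ by \eqref{eq:plane}.
\end{proof}

In a ten-element plane, a \emph{tip} is an element of degree at least $5$. Equivalently, it is the only element on some line of $\PG(2,4)$. All other elements have degree $4$. The \emph{type} of an element lists $|L|-2$ for the long lines $L$ through it. Table \ref{tab:tips} is read off from the descriptions above. In $O_Z$, the tips are the edges with an end of degree $1$, and the $4$-lines correspond to pairs of disjoint edges.

\begin{table}[ht]
\caption{Tips of the Ten-Element Planes}
\label{tab:tips}
\begin{tabular}{|l|l|l|}
\hline
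Plane&Tips and their types&$4$-lines\\
\hline
$T_3^2$&one, of type $(3,3)$&none\\
$G_3$&$e_1,e_2$ of type $(3,2)$; $e_3$ of type $(3,1,1)$&$e_1o$, $e_2o$\\
$HP_3$&five, of type $(3,1,1)$&none\\
$O_{P_5}$, with edges $c_1,\dots,c_4$&$c_1,c_4$, of type $(2,2,1)$&$c_1c_3$, $c_1c_4$, $c_2c_4$\\
$O_{K_3+K_2}$&one, of type $(2,2,2)$&three, on the tip\\
$S_{10}$, $O_{C_4}$&none&five, two\\
\hline
\end{tabular}
\end{table}

Note that a $5$-line contains all the tips, and that a line through two tips has at least four elements and contains all the tips. No line meets $B_{11}$ in exactly one element. Moreover:
\begin{itemize}
\item[(Q)] If a plane in $\M$ has an element of degree at least $5$ that is on at least four long lines, then the plane is $B_{11}$.
\end{itemize}

\section{Direction Matroids}
\label{sec:directions}

For a set $X$ of points in an affine space over $\GF(4)$, let $\Dir(X)$ be the matroid on the directions of the lines joining two points of $X$. Its rank is the dimension of $X$. Contracting the direction $xy$ corresponds to projecting $X$ so that $x$ and $y$ are identified. When we speak of circuits, coloops, or the nullity of $X$, we refer to affine dependence.

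Let $r\geq2$, and let $X$ consist of a planar set $A\in\{A_T,A_G,A_{HP}\}$ and $r-2$ coloops. Then $\Dir(X)$ is $T_r^2$, $G_r$, or $HP_r$, respectively; compare the matrices in \cite[Section 3]{g21}. We call these matroids \emph{standard}, and we call the $5$-line $\Dir(A)$ the \emph{core}. A standard matroid has $\binom{r+3}{2}-5=f(r)$ elements. Contracting an element off the core gives a standard matroid, so such an element has degree $r+1$. Some element is the direction of at least two pairs of $X$. Every such element is in the core and has degree at least $2r-1$. Each coloop added to a set $X$ increases $\tau$ by $\binom{|X|}{2}$, so every standard matroid of rank $r$ has $\tau$ equal to
\[g(r)=\binom{r+3}{3}-4.\]

The following lemma is a version for $\M$ of the results on spanning cliques in \cite{w14} and \cite{g21}.

\begin{lemma}
\label{lem:clique}
Suppose that $X$ has dimension at least $3$ and nullity at least $2$, and that $\Dir(X)\in\M$. Then the nullity is exactly $2$, and $\Dir(X)$ is standard.
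\end{lemma}

\begin{proof}
By (P) and Lemma \ref{lem:planes}, a three-dimensional set of at least five points, obtained from $X$ by deletions and projections, has at most ten directions. If it has ten, then they include a $5$-line.

A parallelogram and a point off its plane have $F_7$ as their set of directions. So each $4$-point circuit of $X$ is a \emph{trapezoid}, with coefficients $(a,a,b,b)$ for some $a\neq b$, and it has five directions. A $5$-point circuit has ten directions, with at most four on a line, so it does not occur. A larger circuit can be reduced to one with five points, or to one with six points and equal coefficients. To do so, repeatedly identify two points with different coefficients or, if there are none, any three points. In the second outcome, the directions form $\PG(3,2)$. Hence all circuits of $X$ have at most four points.

Let $Y\subseteq X$ have nullity $2$ and no coloops, and suppose that $|Y|\geq6$. The circuits of $Y$ are the complements of its series classes. So $Y$ is either a direct sum of two circuits or has three series classes of size two. In the first case, identifications reduce $Y$ to two skew collinear triples, which have eleven directions. In the second, $Y$ has dimension $3$ and contains trapezoids in three pairwise non-parallel planes, giving at least twelve directions. Thus $|Y|\leq5$.

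Now let $Y\subseteq X$ have nullity $3$ and no coloops. The complement of each series class has at most five points. If there were only three classes, each would be a circuit, and these complements would have at least six points. So there are at least four classes, and $|Y|\leq6$. Then $Y$ consists of six coplanar points. With a point off their plane, they have eleven directions, a contradiction.

Therefore $X$ consists of five coplanar points $A$ and some coloops. The directions of $A$ and one coloop form a $5$-line together with a copy of $A$. By Lemma \ref{lem:planes}, $A$ is $A_T$, $A_G$, or $A_{HP}$.
\end{proof}

For $r\geq4$, let $(\mathrm{A}_r)$ be the statement that every rank-$r$ member of $\M$ with at least $f(r)$ elements is standard. This is Theorem \ref{thm:main}.

\begin{lemma}
\label{lem:hyperplane}
Let $M\in\M$ have rank $r\geq4$ and $f(r)$ elements. If $r\geq5$, assume $(\mathrm{A}_{r-1})$. If $M$ has a standard hyperplane $H$, then $M$ is standard.
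\end{lemma}

\begin{proof}
For each $z\notin H$, we have $M/z=H$, by $(\mathrm{A}_{r-1})$ or Lemma \ref{lem:planes}. So every line through two elements off $H$ contains an element of $H$. Scale the $r+2$ vectors off $H$ to lie in a translate of the span of $H$, and let $X$ consist of these vectors and $0$. Then $\Dir(X)$ is a restriction of $M$. As $X$ has $r+3$ points and dimension between $3$ and $r$, Lemma \ref{lem:clique} shows that $\Dir(X)$ is standard of rank $r$.
\end{proof}

\section{Elements of Small Degree}
\label{sec:degree}

We first set up notation for the lines through an element $e$ of $M\in\M$. Let $N=M/e$. Each element $z\neq e$ lies \emph{over} a point $\bar z$ of $N$. The \emph{weight} $w(p)$ of a point $p$ of $N$ is one less than the number of elements over it, and weights of sets are defined by summing. Thus $w(N)=d(e)$. A point of positive weight is a \emph{leg}, and we use the same word for the corresponding line of $M$. A leg is \emph{light} if its weight is $1$, and \emph{heavy} otherwise.

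A light leg can be written as $\{e,x,x+e\}$, and so it determines a vector $v$, the image of $x$ modulo $e$. For two light legs with vectors $v$ and $v'$, the point $\langle v+v'\rangle$ of the projective space of $N$ is their \emph{sum}. A \emph{transversal} of two legs is a line that meets both of them in elements other than $e$. An \emph{apex} of two light legs is an element that is off both legs and on two transversals. It lies over their sum. There is at most one apex, since two would give $F_7$.

For $z\neq e$ and a line $\ell$ of $N$ through $\bar z$, consider the plane of $M$ over $\ell$. Let $w_z(\ell)+2$ be the number of its lines through $z$. Then
\[d_{M/z}(e)=\sum_{\ell\ni\bar z}w_z(\ell),\qquad\text{and}\qquad w_z(\ell)\geq w(p)\ \text{ for all }p\in\ell-\{\bar z\}.\]
If $w_z(\ell)=w(p)$, then every element of the plane is on $ze$ or on a line from $z$ to an element over $p$. In particular, if $w(\ell)=w_z(\ell)=0$, then the elements over $\ell$ are collinear, and we say that $\ell$ \emph{lifts}.

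A \emph{rectangle} for $e$ and $z$ is a set of four elements $u$, $u+e$, $u+\kappa z$, $u+e+\kappa z$, with $\kappa\neq0$ and $u$ off the line $ez$. Suppose that $\bar z$ is not a leg and that $\ell$ has exactly two legs, at least one of them light. Then $w_z(\ell)\geq w(\ell)-1$, and equality implies that there is a rectangle over $\ell$. If both legs are light, then equality implies that $z$ is their apex.

\begin{lemma}
\label{lem:rectangles}
Suppose that there are rectangles for $e$ and $z$ over two different lines of $N$. Then the two corresponding points of $N/\bar z$ are not distinct elements of a $U_{2,5}$-minor.
\end{lemma}

\begin{proof}
Otherwise we may assume that $M$ has rank $4$ and that five planes contain $e$ and $z$. Scale $z$ so that the first rectangle has sides $e,z$, and let the second have sides $e,\kappa z$. If $\kappa=1$, then contracting a vertex of the second gives $F_7$, so $\kappa\neq1$.

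Contracting an element of one of the other three planes superimposes the rectangles. It rescales the second by a nonzero factor, and each factor occurs for one of these planes. Choose the factor $\kappa$. The rectangles then share exactly one vertex, and in affine coordinates with $e$ and $z$ at infinity they are $\{0,1\}^2$ and $\{0,\kappa\}\times\{0,\kappa^2\}$. The six unshared vertices form $MK$ with $e$ and $z$. The shared vertex creates a $4$-line, contrary to Lemma \ref{lem:MK}.
\end{proof}

\begin{lemma}
\label{lem:spike}
If four legs form a circuit of $N$, then they are all light.
\end{lemma}

\begin{proof}
Choose elements $x_i$ and $y_i=x_i+e$ on the $i$th leg, and let $\sum c_ix_i\in\langle e\rangle$ be the relation. If the first leg is heavy, we can choose its two elements so that $\sum c_i\neq0$. Up to order, the coefficients are then $(a,a,a,b)$ or $(a,a,b,c)$, with $a,b,c$ distinct. Their subset sums cover $\GF(4)$, so after exchanging some $x_i$ and $y_i$ we have $\sum c_ix_i=0$.

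Over $K$, scale so that $y_i=x_i+e$, and write $\sum\gamma_ix_i=0$. Replacing $x_i$ by $y_i$ for $i\in S$ gives a dependent set exactly when $\sum_Sc_i=0$, and also exactly when $\sum_S\gamma_i=0$. In the first case, $\gamma_1,\gamma_2,\gamma_3$ sum to zero in pairs. In the second, $\gamma_1+\gamma_2=\gamma_1+\gamma_3+\gamma_4=\gamma_2+\gamma_3+\gamma_4=0$. Both force $2\gamma_1=0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:defect}
Let $M$ have rank $r\geq4$. Suppose that $d(e)=r+2$, that all legs are light, and that $\df(M,e)\leq1$. Then $|M/e|\geq f(r-1)$.
\end{lemma}

\begin{proof}
Call a pair of legs \emph{bad} if their sum is not a point of $N$. Let $P$ be a plane containing a bad pair, with $k$ and $d$ as in \eqref{eq:defect}. Then $k\leq4$.

If $d=2$, then each element of $P$ off the legs is on at most one transversal. So $\tau(P)$ is at most $2$, $3$, or $5$ when $k$ is $2$, $3$, or $4$, and $\df(P,e)\geq1$.

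Suppose that $d=3$. At most two lines are transversals of all three legs, as there is no $F_7$. So the union of the legs has $\tau\leq5$. If $k=3$, this gives $\df(P,e)\geq2$. Thus $k=4$, and there is one further element $z$. We have $d_P(z)\leq3$, since otherwise $z$ is an apex for all three pairs. By \eqref{eq:tau}, $\df(P,e)\geq9-5-3=1$. So equality holds throughout. If all three pairs are bad, then the two common transversals are disjoint, since a shared element would be an apex. In that case $d_P(z)=3$ forces $z$ to match them, and $P=MK$.

If $d=4$, then $k=4$, and \eqref{eq:defect} shows that $\df(P,e)=1$ and that $P$ is blocking.

Hence all bad pairs lie in a single plane $P$, which has defect $1$. We claim that some leg is in every bad pair. If not, then $k=4$, and $P$ is $MK$ or a blocking plane with $d=4$. Let $v_1,v_2$ be a bad pair, and let $v_3$ be a leg outside $P$. Then $\langle v_1+v_3\rangle$ and $\langle v_2+v_3\rangle$ are points of $N$. Projecting an element over the second from an element over the first extends $P$ by a point $p$ over $\langle v_1+v_2\rangle$. In this extension, $e$ is on five lines, so $P\neq MK$ by Lemma \ref{lem:MK}. Thus the extension is a blocking ten-element plane in which $e$ has type $(1,1,1,1)$ and $\{e,p\}$ is a line. It is therefore $T_3^2$ or $HP_3$, and $p$ is a tip. But then $P$ is not blocking. This proves the claim.

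We can now discard one leg so that the others contain no bad pair and are not coplanar. Indeed, by (Q), five coplanar legs span a copy of $B_{11}$, which has defect $1$. If that happens there is no bad pair, and we discard one of those five. Let $X$ consist of $0$ and the vectors of the remaining $r+1$ legs. Then $\Dir(X)$ is a restriction of $N$. The set $X$ has $r+2$ points and dimension between $3$ and $r-1$. By Lemma \ref{lem:clique}, $|\Dir(X)|=f(r-1)$.
\end{proof}

Put $c_0=0$ and $c_j=3j+1$ for $j\geq1$. For $r\geq3$, let $(\mathrm{B}_r)$ be the following statement.
\begin{quote}
If $M\in\M$ has rank $r$ and $f(r)-j$ elements, where $0\leq j\leq r-1$, then $\tau(M)\leq g(r)-c_j$.
\end{quote}
By \eqref{eq:plane}, $(\mathrm{B}_3)$ holds.

\begin{lemma}
\label{lem:small}
Let $r\geq4$, and assume $(\mathrm{B}_{r-1})$. Every rank-$r$ member of $\M$ with at most $f(r)$ elements has an element of degree at most $r+1$.
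\end{lemma}

\begin{proof}
Let $M$ be a counterexample, with $n=f(r)-j$ elements. By Lemma \ref{lem:average},
\[r+2\leq\min_e d(e)\leq 2n/r-2<r+3.\]
So some element has degree $r+2$. Also $n\geq r(r+4)/2$, that is, $j\leq(r-4)/2$.

Let $e$ be any element of degree $r+2$. Then $|M/e|=f(r-1)-(j+1)$, so $(\mathrm{B}_{r-1})$ and \eqref{eq:abe} give
\[\tau(M)\leq g(r)+r-2-3j-\df(M,e).\]
Using \eqref{eq:tau} and the identity $3g(r)=(r+1)f(r)+5r-7$, we obtain
\[\sum_z\bigl(d(z)-r-2\bigr)+t_4+3t_5+3\df(M,e)\leq\frac{11r-r^2-22}{2}+j(r-7).\]
The right side is at most $4$ if $r\in\{5,6\}$. Otherwise it is at most $3$, since $j\leq(r-4)/2$. In particular, $\df(M,e)\leq1$.

The same inequality bounds the number of elements that have degree above $r+2$ or lie on a line with more than three elements. There are at most $12$ of them if $r=4$, and at most $16$ in general. This is less than $n$. So we can choose $e$ with all legs light, and Lemma \ref{lem:defect} gives a contradiction.
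\end{proof}

\begin{lemma}
\label{lem:B}
Let $r\geq4$. Assume $(\mathrm{B}_{r-1})$ and, if $r\geq5$, also $(\mathrm{A}_{r-1})$. Then $(\mathrm{B}_r)$ holds.
\end{lemma}

\begin{proof}
Let $M$ and $j$ be as in $(\mathrm{B}_r)$. By Lemma \ref{lem:small}, some element $e$ has degree $r+1-a$ with $a\geq0$. If $j=r-1$, then Lemma \ref{lem:average} allows us to take $a\geq1$. Now $|M/e|=f(r-1)-(j-a)$, and $j-a\leq r-2$.

If $a\leq j$, then $\binom{r+2}{2}-\binom{r+2-a}{2}\geq4a\geq c_j-c_{j-a}$. The result follows from $(\mathrm{B}_{r-1})$ and \eqref{eq:abe}. If $a>j$, then $r=4$ and $M/e=B_{11}$. As $\tau(B_{11})=20$, we get $\tau(M)\leq20+\binom{5-j}{2}\leq31-c_j$ for $0\leq j\leq3$.
\end{proof}

\section{Lifts of the Betsy Ross Matroid}
\label{sec:betsy}

Identify $\AG(2,4)$ with $\GF(16)$, and let $\mu_5$ be the group of fifth roots of unity. Then $\{0\}\cup\mu_5$ and $\{0\}\cup\alpha\mu_5$ are hyperovals, and their union is $B_{11}$. Every hyperoval, together with one of its points and an external line, is projectively equivalent to $\{0\}\cup\mu_5$ with the point $0$ and the line at infinity.

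\begin{lemma}
\label{lem:betsy}
Let $M\in\M$ have rank $4$ and sixteen elements, and suppose that every plane of $M$ has at most nine elements. Then no contraction of $M$ is $B_{11}$.
\end{lemma}

\begin{proof}
No plane of $M$ contains a hyperoval. For otherwise, by (P), some contraction would contain that hyperoval and a point of a forbidden line.

Suppose that $N=M/e$ is $B_{11}$. Then $w(N)=4$, so $N$ contains a hyperoval $O$ of weight at least $2$. Its five centers in $N$ form a $5$-cycle. By Lemma \ref{lem:oval}, all centers off the forbidden line $\lambda$ are concurrent. We also write $\lambda$ for a linear form defining this line. A \emph{section} is a choice of one element over each point of $O$.

\begin{claim}
Some section has five coplanar elements.
\end{claim}

\begin{proof}
Write a section as vectors $(v_i,\phi_i)$, with $e=(0,1)$, and put $u=\sum\bar\phi_iv_i$. The linear relations among the $v_i$ are $\sum\overline{\mu(v_i)}\,v_i=0$, where $\mu$ ranges over the linear forms. Such a relation holds for the section exactly when $\mu(u)=0$. Since the section is not coplanar, $u\neq0$. If $\langle u\rangle\in O$, then the other five elements are coplanar. So assume that this never happens.

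Then $\langle u\rangle$ is a center. The three secants through it give three lines of $M$ that are pairwise coplanar but not all coplanar. These lines are concurrent over $K$, so $\langle u\rangle$ is concurrent. Hence $\lambda(u)\neq0$ for every section.

Changing the element over $v_i$ adds a nonzero multiple of $v_i$ to $u$. If $v_i$ is a heavy leg, then the choices over $v_i$ give three centers off $\lambda$ on the secant through $v_i$ and $u$. But a secant has only two such centers.

So $O$ has two light legs. They give sections with the values $u$, $u+a$, $u+b$, and $u+a+b$, where $\langle a\rangle,\langle b\rangle\in O$. As $\lambda$ vanishes on none of these, we may assume that $\lambda(a)=\lambda(b)=1$ and $\lambda(u)=\alpha$. The second point of $O$ on the secant through $a$ and $u$ is not $u$ or $u+a$, and it is not $u+\alpha a$, which is on $\lambda$. So it is $u+\alpha^2a$. In the same way, $O$ contains $u+\alpha^2b$, $u+\alpha a+b$, and $u+a+\alpha b$. These four points are distinct and collinear, a contradiction.
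\end{proof}

Let $H$ be the span of the five coplanar elements $P_k$, for $k\in\mathbb{Z}_5$, and let $x$ be the sixth element of the section. Let $x_H$ be the point where the line $ex$ meets $H$. For every element $z\notin H$ on this line, $M/z$ contains the same hyperoval $O=\{x_H,P_0,\dots,P_4\}$, over both fields. Hence $M/z$ avoids $\lambda$. From now on, $e$ and $x$ play symmetric roles. We call $\lambda$ the line at infinity, and the lines $P_iP_j$ \emph{chords}.

Over both fields, we can choose coordinates on $H$ so that
\[x_H=(0;1),\qquad P_k=(p_k;1),\qquad p_{k-1}+p_{k+1}=\theta p_k,\qquad\theta^2+\theta=1.\]
Over $\GF(4)$ this is the model in $\GF(16)$, and it fixes the numbering. Over $K$, the line $x_HP_k$ contains two diagonal points of the quadrangle formed by the other $P_i$, because the centers off $\lambda$ are concurrent. The harmonic homology with this axis, centered at the third diagonal point, maps $P_i$ to $P_{2k-i}$. These homologies generate a dihedral group of order $10$ fixing $x_H$, and an invariant complement of $x_H$ gives the coordinates.

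Put $\rho=\theta-1=-\theta^2$ and $\theta'=-1/\theta$, so that $p_{k-2}+p_{k+2}=\theta'p_k$. Over both fields, the ten centers off $\lambda$ are the points $(p_k;\rho^{\pm1})$, and we call $k$ their \emph{index}. The chord $P_{k-1}P_{k+1}$ contains $(p_{k\pm2};\rho^{-1})$. In $K$, the element $\theta$ has order $8$ and $\rho$ has order $4$.

Extend the coordinates so that $e=(0;0,1)$, $x=(0;1,0)$, and $H$ consists of the points $(p;s,s)$. An element off the line $ex$ is determined by its projections from $e$ and $x$. So, over both fields, it is $(p_k;\rho^i,\rho^j)$ for some \emph{index} $k$ and some $i,j\in\{0,\pm1\}$. Over $\GF(4)$, those off $H$ lie in two planes through $\lambda$. Let $X$ and $X'$ be the sets of such elements in these planes. According to $(i,j)$, they have the following \emph{kinds}:
\begin{align*}
X:&\quad A=(0,1),\quad B=(-1,0),\quad D=(1,-1);\\
X':&\quad A'=(1,0),\quad B'=(0,-1),\quad D'=(-1,1).
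\end{align*}
Exchanging $e$ and $x$ exchanges primed and unprimed kinds. Doing so and also doubling all indices exchanges $A$ with $B$, and $A'$ with $B'$. Let $h$ be the number of centers that are elements of $M$ in $H$, so $h\leq4$.

\begin{claim}
\label{cla:rules}
\leavevmode
\begin{itemize}
\item[(i)] For $z\notin H$, the plane $M/z$ does not contain both a center of index $m$ and the point at infinity in the direction $p_m$.
\item[(ii)] The elements of $X$ have distinct indices. If one has kind $D$, then all do.
\item[(iii)] If $X$ is not collinear, then $h+|X|\leq6$.
\item[(iv)] Suppose that elements of $X$ and $X'$ have indices $k\neq l$. Then their kinds are $AA'$ or $BB'$; or they are $AD'$ or $DA'$, and $l=k\pm2$; or they are $BD'$ or $DB'$, and $l=k\pm1$.
\end{itemize}
The analogues of \textup{(ii)} and \textup{(iii)} hold for $X'$.
\end{claim}

\begin{proof}
Over $\GF(4)$, the two points in (i) are collinear with $P_m$. Over $K$, the point at infinity lies on two chords and so has direction $p_{m+1}-p_{m-1}$, which is not parallel to $p_m$. This proves (i).

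For $z\in X$, the plane $M/z$ contains the images of $e$ and $x$. At least one of these is a center with the index of $z$. It also contains the directions from $z$ to the rest of $X$. So (i) shows that the indices are distinct.

The line through $z=(p_k;s,s')$ and $(p_l;t,t')$ meets $H$ at
\begin{equation}
\label{eq:meet}
\bigl((t-t')p_k-(s-s')p_l;\ s't-st'\bigr).
\end{equation}
If $k\neq l$, this element of $M/z$ is some $P_m$ or lies on two chords. So it is at infinity over both fields or over neither. In the latter case, its first coordinate is parallel to some $p_m$ over $K$. Over $K$, the ratio $s/s'$ is $\rho^{-1}$ for kinds $A$ and $B$, and it is $-1$ for kinds $D$ and $D'$. This completes (ii) and excludes the pair $DD'$.

For kinds $A$, $B$, and $D$, the quantity $(s-s')/(1-\rho)$ equals $1$, $-\theta^{-2}$, and $\theta^{-1}$, respectively. For the primed kinds it has the opposite sign. For $\kappa\neq0$, the vector $p_l+\kappa p_k$ is parallel to some $p_m$ exactly when $\kappa\in\{1,-\theta^{\pm1}\}$ if $l=k\pm1$, and exactly when $\kappa\in\{1,\theta^{\pm1}\}$ if $l=k\pm2$. As $\theta$ has order $8$ in $K$, part (iv) follows from \eqref{eq:meet}.

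For (iii), project $X$ from $e$ into the affine plane with origin $x_H$. Every point of $\AG(2,4)$ is collinear with two vertices of any given parallelogram, so by (ii) $X$ has no parallelogram. Hence, if $X$ is not collinear, it has at least $|X|$ directions. By (i), $h\leq2(5-|X|)$. This suffices unless $|X|=3$ and $h=4$. In that case the four centers have just two indices, and some $z\in X$ has another index. Then $M/z$ contains the nine elements of $H$, two points at infinity, and a further center, contrary to Lemma \ref{lem:planes}.
\end{proof}

The point $x_H$ is not an element, since $H$ contains no hyperoval. Suppose that the line $ex$ has a third element $z$. Since $M/z$ avoids $\lambda$, one of $X$ and $X'$ is empty, say $X'$. A fourth element on the line would make both empty and give $h=7$. So $h+|X|=8$, and by (iii) $X$ is a $4$-line. Its projections from $e$, $x$, and $z$ are three parallel lines avoiding $x_H$. One of these is external to $O$, contrary to Lemma \ref{lem:oval}(ii). Therefore
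\[h+|X|+|X'|=9.\]

Suppose that $|X|\geq3$ and that $X$ has more than one kind. By symmetry, it has two elements of kind $A$ and one of kind $B$. By (iv), $X'$ has no element of kind $B'$, at most one of kind $A'$, and at most two of kind $D'$. So $|X'|\leq2$ by (ii), and $X$ is collinear by (iii). We may thus assume that the two elements of kind $A$ have indices $\pm1$, and that the element of kind $B$ has index $2$. Now $X'$ can only contain an element of kind $A'$ and index $2$, or one of kind $D'$ and index $1$, and not both. Hence $|X|=4$, and $X$ also has an element of kind $B$ and index $-2$. This excludes both possibilities for $X'$ and gives $h=5$, a contradiction.

We may assume that $|X|\geq3$. Then $X$ has a single kind, so it is not collinear. By (iii), $|X'|\geq3$, and so $X'$ also has a single kind. By (iv) and symmetry, the kinds are $A$ and $A'$. Let $S$ and $S'$ be the sets of indices in $X$ and $X'$.

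Suppose that $k\in S$ and $l\in S'$ differ by $1$. Then \eqref{eq:meet} is the center $(p_m;\rho)$, where $2m=k+l$. Over $\GF(4)$, the vector $p_k-p_l$ is parallel to $p_m$. So $l\notin S$ and $k\notin S'$, by (i). Thus no index in $S\cap S'$ has a neighbor in $S\cup S'$. Since $|S|,|S'|\geq3$, we may assume that $0\in S\cap S'$, and then $S=S'=\{0,2,3\}$. But $2$ and $3$ are neighbors. This contradiction completes the proof.
\end{proof}

\section{The Extremal Matroids of Rank Four}
\label{sec:four}

\begin{lemma}
\label{lem:four}
Every member of $\M$ with rank $4$ and sixteen elements is standard.
\end{lemma}

\begin{proof}
Let $M$ be such a matroid. Suppose that it has a plane $H$ with at least ten elements. If $H$ misses a line $\lambda$, then by (P) some contraction contains $H$ and a point $p$ of $\lambda$. This contraction is $B_{11}$ and meets $\lambda$ only in $p$, which is impossible. So $H$ is blocking, hence standard, and Lemma \ref{lem:hyperplane} applies.

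We therefore assume that every plane has at most nine elements, and we seek a contradiction. By Lemma \ref{lem:betsy}, every element has degree at least $5$. By Lemma \ref{lem:small}, some element $e$ has degree $5$. Then $N=M/e$ is a ten-element plane of weight $5$, and each of its lines satisfies $|\ell|+w(\ell)\leq8$. A point of $N$ that is not a tip will be called \emph{ordinary}. When a point has weight $0$, we use the same name for the element over it. By (Q) and the bound $|M/z|\leq10$,
\begin{equation}
\label{eq:four}
\sum_{\ell\ni\bar z}w_z(\ell)\leq4\qquad\text{if $\bar z$ is ordinary, or if at least four terms are positive.}
\end{equation}
By Lemma \ref{lem:rectangles}, an element that is an apex over two different lines lies over a tip.

Let $L=\{e,x,y\}$ be a light leg over an ordinary point $p$. The five planes through $L$ partition the other thirteen elements into five \emph{fibers}, one for each line of $N$ through $p$. For a fiber $A$ and $\xi\in L$, let $n_\xi$ be the number of lines through $\xi$ that meet $A$. Put $\eta(A)=\sum_\xi(|A|-n_\xi)$. Then
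\begin{equation}
\label{eq:eta}
\sum_A\eta(A)=\sum_{\xi\in L}\bigl(d(\xi)-1\bigr)\geq12.
\end{equation}

\begin{claim}
\label{cla:tight}
Suppose that no nine-element plane contains $L$. Let $\ell$ be a line through $p$, and put $u=w(\ell)-1$. Then $(|\ell|-2,u)$ is $(0,0)$, $(1,1)$, $(2,2)$, $(1,3)$, or $(3,1)$. In the case $(1,1)$, the two legs on $\ell$ have an apex. If all legs are light, then only the first three cases occur.
\end{claim}

\begin{proof}
Each fiber $A$ has at most five elements. We show that $\eta(A)\leq\frac32(|A|-1)$. This is clear if $|A|\leq3$ or if every $n_\xi\geq3$. Otherwise $A$ lies on two lines through some $\xi$, with $a_1\geq a_2$ elements on them. If $a_2\leq1$, then $\eta(A)\leq|A|$. If $a_2=2$, then each other element of $L$ contributes at most $2$. If one contributes $2$, it determines a parallelogram, and the remaining element of $L$ is not the third direction of that parallelogram. So the remaining element contributes at most $a_1-2$. In all cases $\eta(A)\leq|A|-2+a_1$, which suffices.

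Since $\sum_A(|A|-1)=8$, inequality \eqref{eq:eta} forces equality for every fiber. So $|A|=|\ell|-1+u$ is odd, and if $|A|=3$, then $A\cup L$ is $M(K_4)$. This gives the five cases. If all legs are light, then $(1,3)$ is impossible. As $|\ell|-2$ and $u$ both sum to $4$ over the lines through $p$, the case $(3,1)$ is then impossible too.
\end{proof}

\begin{claim}
\label{cla:heavy}
Suppose that $\ell$ has exactly two legs, of weights $2$ and $1$. Let $z,z'\in\ell$ have weight $0$, with $w_z(\ell)=w_{z'}(\ell)=2$. Then the line $zz'$ is a transversal of the two legs, and it contains every element over a point of $\ell$ of weight $0$.
\end{claim}

\begin{proof}
Let $a_1,a_2,a_3$ be the elements over the heavy leg, with $a_1$ on $zz'$. An element of the plane that is on neither $zz'$ nor the heavy leg is $za_2\cap z'a_3$ or $za_3\cap z'a_2$. These points are not both elements, as there is no $F_7$. Of the two elements over the light leg, one is off $zz'$. So it is the only such element.
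\end{proof}

The legs are not all on one line $\ell$. Otherwise $|\ell|\leq3$, and by \eqref{eq:four} the points off $\ell$, of which there are at least seven, would all be tips.

\medskip
\noindent\textbf{Case 1.} \emph{Some line $\ell$ contains all legs but one, say $v$.}

If there are three legs, we choose $v$ to be light. So either $v$ is light and $w(\ell)=4$, or $w(v)=2$ and $\ell$ has three light legs. A \emph{spoke} is a line from $v$ to a leg on $\ell$, which is its \emph{end}. The other points of a spoke, apart from $v$, are \emph{interior}.

\begin{claim}
Every point of $N$ is on $\ell$ or on a spoke.
\end{claim}

\begin{proof}
Let $q$ be on neither. The legs lie on different lines through $q$, so by \eqref{eq:four} every such $q$ is a tip and there are just three legs. In particular, $v$ is light.

If $v$ is a tip, then the line $vq$ has two tips and at most one ordinary point. So $N=HP_3$, and $vq$ is its $5$-line. Each of the three other lines through $v$ then has an ordinary point on $\ell$. But no three ordinary points of $HP_3$ are collinear.

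So $v$ is ordinary. For each of the two elements $z$ over $v$, the spokes contribute $4$ to \eqref{eq:four}, so $w_z$ vanishes on the other lines through $v$. Those lines are therefore $2$-lines. Thus $v$ is on at most two long lines, and the tip $q$ is on neither. This cannot happen in $O_Z$: each center is on three long lines, and two $4$-lines through a point of $O$ contain all four centers. Among the other planes, it happens only for $N=G_3$, with $v=o$ and $q=e_3$. Then the ordinary points $c$ and $c'$ must be on $\ell$, and hence so is $q$, a contradiction.
\end{proof}

It follows that every long line through $v$ is a spoke, and that $|\ell|=|N/v|$. Let $z$ be an ordinary interior point of a spoke. By \eqref{eq:four}, $w_z$ equals $w-1$ on that spoke and equals $w$ on every other line through $z$.

Suppose first that $v$ is heavy, with elements $a_1,a_2,a_3$ over it, and that $|\ell|=5$. The plane $P$ over $\ell$ has nine elements, so each $M/a_i$ has at most one point outside $P$. There are four interior points, all ordinary. Each projects from $a_1,a_2,a_3$ to three different points over the end of its spoke, and one of these is outside $P$. So two interior points $z,z'$ project from the same $a_i$ to the same point outside $P$. This contradicts Claim \ref{cla:heavy}.

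Suppose next that $v$ is heavy and $|\ell|\leq4$, so that $v$ is a tip. If a spoke has at most three points, then its end is ordinary and Claim \ref{cla:tight} applies there. But the spoke has $u=2$, so the claim makes it a $4$-line. Thus all three spokes have at least four points, and $N=O_{K_3+K_2}$. Now $\ell$ is a $3$-line with $u=2$, again contrary to Claim \ref{cla:tight}.

So $v$ is light. Then $|\ell|\leq4$, and $v$ is a tip. If a spoke has a light end, then each of its ordinary interior points is an apex, so there is at most one. Hence a spoke with two ordinary interior points has a heavy end. We now go through Table \ref{tab:tips}, using $w(\ell)=4$.

The plane $HP_3$ has no $4$-line to serve as $\ell$. In $O_{K_3+K_2}$, all three ends would be heavy. In $O_{P_5}$, we may take $v=c_1$ and $\ell=c_2c_4$; then two of the three ends would be heavy. So $N$ is $T_3^2$ or $G_3$. In the latter case, we may assume that $\ell=e_2obb'$ and $v\in\{e_1,e_3\}$.

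In both planes, a spoke with five points has at least two ordinary interior points. Its end is therefore heavy, and it has weight $2$ because planes have at most nine elements. By Claim \ref{cla:heavy}, there is a $5$-line of $M$ over this spoke that avoids $e$.

If $N=T_3^2$, we obtain two such lines $L'$ and $L''$. The point $q$ on neither spoke has weight $0$, and the three lines joining it to interior points lift. So $L'$, $L''$, and $q$ are coplanar, giving a plane with ten elements.

If $N=G_3$, let $L'$ be the $5$-line obtained, and let $F$ be the plane spanned by $L'$ and $a$. If $v=e_1$, then $e_2$ and $o$ have weight $2$, and the four $3$-lines of $N$ lift. So $F$ contains $b$, $b'$, and $a'$, and by Claim \ref{cla:heavy} it contains an element over $o$. If $v=e_3$, then $e_2,b,b'$ have weights $2,1,1$, and the line $e_1oaa'$ lifts. Also, the lines $ac$ and $a'c'$ of $M$ contain elements over $b'$ and $b$. In both cases $|F|\geq10$, a contradiction.

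\medskip
\noindent\textbf{Case 2.} \emph{No line contains all legs but one.}

There are at least four legs. If there were exactly four, they would form a circuit containing a heavy leg, contrary to Lemma \ref{lem:spike}. So there are five light legs, with at most three on a line.

Suppose that some $5$-line $\ell$ has three legs. All five points off $\ell$ are ordinary, and two of them are legs. If those two are not on a second $5$-line with three legs, then Claim \ref{cla:tight} applies to both. Each is joined to $\ell$ by at least two lines with exactly two legs. This gives four distinct apexes off $\ell$, but only three points are available.

Hence $N=T_3^2$, and the legs are the tip and two more points on each $5$-line. The point on neither $5$-line is an apex over at most one line. Choose an ordinary leg that is not on that line. One of its fibers has six elements, with $n_e=4$. For this fiber $n_x+n_y\geq6$, since otherwise it is a $2\times3$ grid in which $e$ is the direction of a diagonal, giving $F_7$. So it has $\eta\leq8$. The other four fibers have seven elements in all, and at most three each. None forms an $M(K_4)$ with the leg, so each has $\eta(A)\leq|A|-1$. The total is at most $11$, contrary to \eqref{eq:eta}.

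So no plane through $e$ has nine elements, and Claim \ref{cla:tight} applies to every ordinary leg. A line with three legs contains an ordinary one, so it is a $4$-line. A line with exactly two legs, at least one of them ordinary, is a $3$-line with an apex.

Suppose that a line has exactly two legs and that both are tips. At most three points of weight $0$ are off this line, and all points off it are ordinary. Consider the lines from these two tips to the other three legs. Either at least four of them have an apex, or two have an apex and the other two are $4$-lines meeting in a leg. In both cases they contain four distinct points of weight $0$, a contradiction. Thus every line with exactly two legs is a $3$-line with an apex.

A point is an apex over at most two lines. If it is an apex over two, then it is a tip on two $3$-lines, so it is $e_3\in G_3$ or a tip of $HP_3$. There are five points of weight $0$. If exactly one line had three legs, then seven lines would have apexes. So two points would be used twice, and $N=HP_3$. But $HP_3$ has no $4$-line.

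Suppose that no line has three legs. Then ten lines have apexes, so $N=HP_3$ and the points of weight $0$ form its $5$-line $\ell$. For each $z\in\ell$, the other three lines through $z$ contain legs, so $w_z(\ell)\leq1$ by \eqref{eq:four}. Thus each of the five elements over $\ell$ is joined to the other four by at most two lines, which forces them to be collinear. Their line contains all the apexes. With any one element over a leg, it therefore spans a plane containing an element over every leg. This plane has ten elements, a contradiction.

Finally, suppose that two lines have three legs. Four lines have apexes, and these are among the three points off the two $4$-lines. So $N=G_3$, and the legs are $o,a,a',b,b'$. Applying \eqref{eq:four} to $c$ shows that the $5$-line lifts to a line $L'$. Since $L'$ contains the apexes, there are two planes $F$ and $F'$ through $L'$, each containing one element over each of $a,a',b,b'$. It follows that $e_1$ is the apex of $a,a'$ and that $e_2$ is the apex of $b,b'$.

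Let $z$ be an element over $o$. It is not an apex of either pair, so $w_z\geq2$ on both $4$-lines, and equality holds by \eqref{eq:four}. The four elements over $a$ and $a'$ already occupy three lines through $z$. So the line $ze_1$ contains one of them, and $z$ is in $F$ or $F'$. That plane has ten elements. This contradiction completes the proof.
\end{proof}

\section{Extremal Functions}
\label{sec:extremal}

We need one more property of the standard matroids.

\begin{lemma}
\label{lem:star}
Let $M$ be standard of rank $r\geq4$, and suppose that $N=M/e$ is standard. Let $H$ be a standard hyperplane of $N$. Then either $w(N-H)=1$, or all legs are light and lie off $H$.
\end{lemma}

\begin{proof}
Write $M=\Dir(X)$. Since $d(e)=r+1$, exactly one pair of $X$ has direction $e$. Identifying this pair to a point $q$ gives a set $X'$ of $r+2$ points with $N=\Dir(X')$. Suppose that $j\geq1$ points of $X'$ lie in the direction $p$ from $q$. They come from $j+2$ coplanar points of $X$, which have at least $j+2$ directions. So $w(p)\geq j$. As the total weight is $r+1$, the weight of every point of $N$ is exactly the number of points in that direction from $q$.

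The translates of $H$ partition $X'$. Since $H$ contains a $5$-line, it contains every direction shared by two pairs. So the number of pairs separated by the partition is $|N-H|=|X'|-1$. Hence the partition separates a single point from the rest. The second outcome holds if this point is $q$, and the first holds otherwise.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $r\geq5$, and assume $(\mathrm{B}_{r-1})$ and $(\mathrm{A}_s)$ for $4\leq s<r$. Then every member of $\M$ with rank $r$ and $f(r)$ elements is standard.
\end{lemma}

\begin{proof}
Let $M$ be such a matroid. By Lemma \ref{lem:small} and $(\mathrm{A}_{r-1})$, there is an element $e$ of degree $r+1$, and $N=M/e$ is standard. Write $N=\Dir(A\cup\{1,\dots,m\})$, where $1,\dots,m$ are the coloops and $m=r-3\geq2$. Let $ij$ denote the direction joining $i$ and $j$.

For a coloop $i$, let $C_i$ be the set of directions that involve $i$. Its complement is a standard hyperplane of $N$, and the hyperplane of $M$ over it has $f(r-1)+1-w(C_i)$ elements. By $(\mathrm{A}_{r-1})$ and Lemma \ref{lem:hyperplane}, we may assume that $w(C_i)\geq2$ for every $i$.

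Call a line of $N$ \emph{rich} if it has at least three legs or two heavy legs. For a coloop $i$ and $k\in A$, call the point $ik$ \emph{good} if it has weight $0$ and is on no rich line.

\begin{claim}
\label{cla:good}
If $z=ik$ is good, then $m=2$. Moreover, if $j$ is the other coloop, then the legs in $C_j$ are $ij$ and $jk$, and both are light.
\end{claim}

\begin{proof}
Each line $\ell$ through $z$ has $w_z(\ell)\geq w(\ell)-1$, and equality gives a rectangle. The matroid $N/z$ is standard. Any two of its points are distinct elements of a $U_{2,5}$-minor, obtained by repeatedly contracting a point that is off both the core and their line. By Lemma \ref{lem:rectangles}, equality therefore holds for at most one line. So $d_{M/z}(e)\geq r$ and $|M/z|\geq f(r-1)$. By $(\mathrm{A}_{r-1})$, $M/z$ is standard. Thus exactly one line $\ell_0$ has $w_z=w-1$, and all others have $w_z=w$.

Let $j\neq i$ be a coloop. The only long line through $z$ that meets $C_j$ is $\{ik,ij,jk\}$. Apply Lemma \ref{lem:star} to $M/z$ and the complement of the image of $C_j$. In the second outcome, all legs of $N$ are in $C_j$. Then $\ell_0=\{ik,ij,jk\}$, its legs are light, and $w(C_i)=1$, a contradiction. So the image of $C_j$ has weight $1$. Since $w(C_j)\geq2$, we again have $\ell_0=\{ik,ij,jk\}$, and its two legs are light and are the only legs in $C_j$. This can hold for only one $j$.
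\end{proof}

\begin{claim}
There is a good point.
\end{claim}

\begin{proof}
Let $a_0$ be the weight of the core, let $a_i=\sum_{k\in A}w(ik)$, and let $b$ be the total weight of the directions joining two coloops. These numbers sum to $m+4$. Choose a coloop $i$ with $a_i$ least. A long line through $ik$ either lies in the plane $\Pi=\Dir(A\cup\{i\})$ or is a triangle $\{ik,ij,jk\}$.

If $ik$ has weight $0$ and such a triangle is rich, then $ij$ and $jk$ are heavy. This happens for at most two values of $k$. Indeed, identifying all the coloops would otherwise give a rank-$4$ minor of $M$ with at least $1+10+6$ elements, contrary to $(\mathrm{A}_4)$.

If $a_i\leq1$, or if $a_i=2$ and $a_0=0$, then no line of $\Pi$ other than the core is rich. At least three points $ik$ have weight $0$, so one of them is good.

Otherwise $a_i\geq2$, so $a_0+b+2a_i\leq6$. Then $b\leq1$, and no triangle prevents a point from being good. Either $a_i=2$ and $1\leq a_0\leq2$, or $a_i=3$ and $a_0=0$. In both cases $\Pi$ has at most one rich line, and such a line contains all legs of the form $ik$. Any point $ik$ of weight $0$ off this line is good, and one exists because $A$ is not collinear.
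\end{proof}

Let $ik$ be good, and let $j$ be as in Claim \ref{cla:good}. Take $k'\in A-\{k\}$. A line through $jk'$ has at most one point outside $C_j$, and it does not contain both $ij$ and $jk$. So $jk'$ is good. By Claim \ref{cla:good}, the legs in $C_i$ are exactly $ij$ and $ik'$. This cannot hold for two different choices of $k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove $(\mathrm{A}_r)$ and $(\mathrm{B}_r)$ together by induction on $r\geq4$, starting from $(\mathrm{B}_3)$. Lemma \ref{lem:B} gives $(\mathrm{B}_r)$. By Lemmas \ref{lem:four} and \ref{lem:step}, every member of $\M$ with rank $r$ and exactly $f(r)$ elements is standard.

If some member of rank $r$ is larger, then there is one, $M$, with $f(r)+1$ elements. Every $M\backslash z$ has rank $r$ and so is standard. By \eqref{eq:tau}, all elements of $M$ have the same degree $\tau(M)-g(r)$. But $M\backslash z$ has elements of degree $r+1$ and of degree at least $2r-1$, and deleting $z$ changes each degree by at most $1$. As $r\geq4$, this is impossible.
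\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:function} and \ref{thm:matroids}]
The cases $r\leq2$ are immediate. All four classes are contained in $\M$, so Theorem \ref{thm:main} and Lemma \ref{lem:planes} give the upper bounds and the only candidates for extremal matroids. We use the following facts from \cite[Sections 3, 10, and 14]{g21}, none of which depends on the hypotheses of that paper.
\begin{itemize}
\item The matroids $B_{11}$, $T_r^2$, $G_r$, and $HP_r$ are golden-mean.
\item The matroids $T_r^2$ and $G_r$ are in $\AF$.
\item Both $B_{11}$ and $HP_3$ have the Perles matroid as a restriction, and it is not in $\SL$.
\end{itemize}
Since $HP_3$ is a restriction of $HP_r$ for $r\geq3$, both theorems follow.
\end{proof}

\section{Summary}
\label{sec:summary}

We have determined $h_{\GM}$, $h_{\AC}$, $h_{\SL}$, and $h_{\AF}$ in every rank, and the extremal matroids in every rank at least $4$. The only exception to the formula $\binom{r+3}{2}-5$ is the Betsy Ross matroid. The three facts quoted in the last proof were checked in \cite{g21} with the help of a computer. They serve only to decide which of the candidate matroids belong to which class; the upper bounds were proved by hand.

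Grace \cite[Section 14]{g21} conjectured that, for each prime power $q$, the analogous classes $\mathcal{AC}_q$, $\mathcal{SL}_q$, and $\mathcal{AF}_q$ eventually have extremal function $\binom{r+1}{2}+(q-2)(r-1)$. Theorem \ref{thm:function} settles the case $q=4$ and identifies the one exceptional rank. We make no claim about larger $q$, nor about the characterizations of highly connected matroids in \cite{g21}. Lemma \ref{lem:average} and identity \eqref{eq:abe} do not depend on $q$, but our analysis in ranks $3$ and $4$ is specific to $\GF(4)$.

\end{document}
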